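\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb,enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\SB}{\mathrm{SB}}
\newcommand{\Norm}[1]{\|#1\|}

\title{Noncommutative Khintchine inequalities in distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the lower noncommutative Khintchine inequality holds pointwise for generalised singular numbers. Every finite sequence of operators splits into a row and a column whose singular numbers are dominated, up to a dilation and a constant, by those of the associated random sum. We characterise the sequences of variables for which this is true. For Rademacher variables every dilation factor larger than $2$ is admissible and no factor smaller than $2$ is. It follows that the best constant in $L_p$ is $(2+o(1))^{1/p}$ as $p\to0$, as it is for scalars. We also obtain the Khintchine theorem in $L_0$ and an explicit deterministic equivalent for the singular numbers of a free sum.
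\end{abstract}

\noindent\textbf{Keywords:} Khintchine inequalities, generalised singular numbers, operator scaling, convergence in measure.

\section{Introduction}

The purpose of this paper is to remove the norm from the lower noncommutative Khintchine inequality. For scalar coefficients this is classical: by the Paley--Zygmund inequality, a Rademacher sum is at least a fixed fraction of its square function with a fixed probability. The lower estimates in all symmetric spaces and in $L_0$ follow from that one fact. We establish its counterpart for operator coefficients, where the square function has to be split into a row and a column.

The inequalities in noncommutative $L_p$-spaces are due to Lust-Piquard \cite{Lus86} for $1<p<\infty$ and to Lust-Piquard and Pisier \cite{LusPis91} for $p=1$. Pisier and Ricard \cite{PisRic17} reached $0<p<1$ by completing an extrapolation scheme of Pisier \cite{Pis09}. At $p=1$ the best constant is $\sqrt2$, by Haagerup and Musat \cite{HaaMus07} for complex Gaussian variables and by Chuah, Liu and Mei \cite{CLM} for Rademacher variables. The work closest to ours is that of Cadilhac \cite{Cad19}. He showed that an orthonormal sequence which satisfies the lower inequality in $L_p$ satisfies it in every interpolation space between $L_p$ and $L_\infty$, with one decomposition for all these spaces. Further developments in symmetric spaces can be found in \cite{CadMaj,CadRic}. Cadilhac's theorem compares $K$-functionals, that is, integrals $\int_0^t\mu_s^p\,ds$ of singular numbers. Such a bound loses its force once a few singular numbers are very large, so it controls neither ranks nor convergence in measure. Pointwise estimates were obtained by Dirksen and Ricard \cite{DirRic13} for the upper inequality. To our knowledge, none was available for the lower one.

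We prove that under Cadilhac's hypotheses every sequence $x$ has a decomposition $x=y+z$ such that, for all $t>0$,
\[
\mu_{\kappa t}\Big(\big(\sum\nolimits_k y_ky_k^*\big)^{1/2}\Big),\ \ \mu_{\kappa t}\Big(\big(\sum\nolimits_k z_k^*z_k\big)^{1/2}\Big)\ \le\ \kappa\,\mu_t\Big(\sum\nolimits_k x_k\otimes\xi_k\Big).
\]
In fact we give a necessary and sufficient condition on $(\xi_k)$ for this to hold, which involves neither orthogonality nor integrability. For Rademacher variables we show that the infimum of the admissible dilation factors is $2$.

The proof does not use optimal decompositions or interpolation. We multiply $x$ on both sides by positive contractions so that its row and column square functions become nearly flat wherever $x$ was large, and for flat sequences a Paley--Zygmund argument is enough. This is a regularised form of Gurvits' operator scaling \cite{Gur04}. The contractions solve the equation for operator-valued semicircular elements studied by Helton, Rashid Far and Speicher \cite{HRS07}, which Hoffmann, Mai and Speicher \cite{HMS} used to compute noncommutative ranks. Our result can be seen as a quantitative relative of the fact that a linear space of matrices of low rank is supported on few rows and columns \cite{Fla62,ForReu04}. The value $2$ of the dilation relies in addition on the sharp inequality of \cite{CLM}.

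Section \ref{sec:prelim} contains the notation and the statements. The decomposition is constructed in Section \ref{sec:scaling}, and flat sequences are estimated in Section \ref{sec:smallball}. Section \ref{sec:equivalent} deals with two-sided estimates and Section \ref{sec:L0} with $L_0$. Three auxiliary lemmas are proved in Section \ref{sec:technical}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Noncommutative integration}

Throughout, $\M$ is a von Neumann algebra with a normal semifinite faithful trace $\tau$, and $L_0(\M)$ is the algebra of $\tau$-measurable operators. For a projection $e$ we write $e^\perp=1-e$. For $a\in L_0(\M)$, set
\[
d_\lambda(a)=\tau\big(\Ind_{(\lambda,\infty)}(|a|)\big),\qquad \mu_t(a)=\inf\{\lambda\ge0: d_\lambda(a)\le t\}.
\]
We use the following facts from \cite{FacKos86}. One has $\mu_t(a)\le\lambda$ if and only if $d_\lambda(a)\le t$. Moreover $\mu(a)=\mu(a^*)$,
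\[
\mu_{s+t}(a+b)\le\mu_s(a)+\mu_t(b),\qquad \mu_t(bab')\le\Norm{b}_\infty\,\mu_t(a)\,\Norm{b'}_\infty,
\]
and $\mu_t(a)\le\Norm{ae^\perp}_\infty$ whenever $\tau(e)\le t$. If $\Phi$ is continuous and increasing with $\Phi(0)=0$, then $\tau(\Phi(|a|))=\int_0^\infty\Phi(\mu_t(a))\,dt$. A sequence $a_n$ tends to $0$ in measure when $\mu_t(a_n)\to0$ for every $t>0$, and $L_0(\M)$ is complete for this topology.

If $E$ is a symmetric quasi-Banach function space on $(0,\infty)$, we write $\Norm{a}_E=\Norm{\mu(a)}_E$. Dilations are bounded on every such space.

\subsection{Rows, columns and flat sequences}

We follow the notation of \cite{Cad19}. Let $S(\M)$ be the set of finite sequences of bounded operators whose supports have finite trace. Each $x\in S(\M)$ has all its entries in a corner $e\M e$ with $\tau(e)<\infty$. Let $\A$ be a von Neumann algebra with a normal faithful tracial state, and let $\xi=(\xi_k)_{k\ge1}$ be any sequence in $L_0(\A)$. Put
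\[
Rx=\sum\nolimits_k x_k\otimes e_{1,k},\qquad Cx=\sum\nolimits_k x_k\otimes e_{k,1},\qquad Gx=\sum\nolimits_k x_k\otimes\xi_k .
\]
Singular numbers are computed with the tensor product traces. Thus $Rx$ and $Cx$ have the same singular numbers as $(\sum x_kx_k^*)^{1/2}$ and $(\sum x_k^*x_k)^{1/2}$. We set
\begin{gather*}
\Norm{x}_{RC}=\max(\Norm{Rx}_\infty,\Norm{Cx}_\infty),\qquad \Norm{x}_2^2=\sum\nolimits_k\Norm{x_k}_2^2,\\
\Norm{x}_{R_p+C_p}=\inf\{\Norm{Ry}_p+\Norm{Cz}_p: x=y+z\}.
\end{gather*}
For $a,b\in\M$, the sequence $axb=(ax_kb)_k$ satisfies $\Norm{axb}_{RC}\le\Norm{a}_\infty\Norm{x}_{RC}\Norm{b}_\infty$. The role of the singular numbers of the sequence $x$ itself will be played by
\[
\nu_t(x)=\inf\big\{\Norm{e^\perp xf^\perp}_{RC}:\ e,f\text{ projections},\ \tau(e)\le t,\ \tau(f)\le t\big\}.
\]

\begin{definition}
Let $0<\delta\le\frac12$ and let $e$ be a projection of finite trace. A sequence $v\in S(\M)$ is \emph{$\delta$-flat over $e$} if $\Norm{v}_{RC}\le1$ and at least one of $\sum v_kv_k^*$, $\sum v_k^*v_k$ lies between $(1-\delta)e$ and $e$. Given $c,K>0$, we say that $\xi$ satisfies the \emph{small ball condition} $\SB(\delta,c,K)$ if
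\[
\tau(e)\le K\,d_c(Gv)\qquad\text{whenever $v$ is $\delta$-flat over $e$.}
\]
\end{definition}

If $v$ is $\delta$-flat over $e$, then $v=ev$ or $v=ve$. Hence
\begin{equation}\label{eq:flat}
d_0(Gv)\le\tau(e)\qquad\text{and}\qquad (1-\delta)\tau(e)\le\Norm{v}_2^2\le\tau(e).
\end{equation}

\subsection{Overview of the results}

Our first theorem identifies the sequences for which the lower Khintchine inequality holds in distribution.

\begin{theorem}\label{thm:criterion}
For any sequence $\xi$ in $L_0(\A)$, the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\xi$ satisfies $\SB(\frac12,c,K)$ for some $c,K>0$.
\item There is $\kappa\ge1$ such that every $x\in S(\M)$ has a decomposition $x=y+z$ in $S(\M)$ with
\[
\max\big(\mu_{\kappa t}(Ry),\mu_{\kappa t}(Cz)\big)\le\kappa\,\mu_t(Gx)\qquad\text{for all }t>0.
\]
\end{enumerate}
If $\xi$ is orthonormal in $L_2(\A)$, they are also equivalent to:
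\begin{enumerate}[label=\textup{(\roman*)},start=3]
\item There are $p\in(0,2)$ and $\beta>0$ such that $\Norm{x}_{R_p+C_p}\le\beta\Norm{Gx}_p$ for all $x\in S(\M)$.
\end{enumerate}
The constants in each statement depend only on those in any other. The decomposition in \textup{(ii)} can be chosen to depend on $x$ alone.
\end{theorem}

Orthonormality and (iii) are the hypotheses of \cite[Theorems 2.6 and 3.1]{Cad19}, and (ii) contains the conclusions of these theorems. Indeed it gives $\Norm{Ry}_E+\Norm{Cz}_E\lesssim\Norm{Gx}_E$ in every symmetric quasi-Banach space $E$. It also gives
\[
\int_0^\infty\Phi\big(\kappa^{-1}\mu_t(Ry)\big)\,dt\le\kappa\int_0^\infty\Phi\big(\mu_t(Gx)\big)\,dt
\]
for every nondecreasing $\Phi\ge0$, and likewise for $Cz$. One may take $\Phi(s)=\log(1+s)$, $\min(1,s)$ or $\Ind_{(0,\infty)}(s)$, the last of which measures rank. Condition (i) covers variables without any moment as well (Proposition \ref{prop:independent}).

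For Rademacher variables we determine the critical dilation.

\begin{theorem}\label{thm:rademacher}
Let $\xi$ be a sequence of independent Rademacher variables and let $0<\e\le1$. Every $x\in S(\M)$ has a decomposition $x=y+z$ in $S(\M)$ such that, for all $t>0$,
\[
\max\big(\mu_{(2+\e)t}(Ry),\ \mu_{(2+\e)t}(Cz),\ \nu_{(2+\e)t}(x)\big)\le512\,\e^{-3/2}\,\mu_t(Gx).
\]
Already for $\M=\mathbb C$, the factor $2+\e$ cannot be replaced by a number smaller than $2$, whatever the constant on the right.
\end{theorem}

\begin{corollary}\label{cor:constants}
For $0<p\le1$, let $\beta_p$ be the least constant such that $\Norm{x}_{R_p+C_p}\le\beta_p\Norm{Gx}_p$ for Rademacher variables, all $\M$ and all $x\in S(\M)$. Then
\[
2^{1/p-1/2}\le\beta_p\le1700\,p^{-3/2}\,2^{1/p}.
\]
In particular $\beta_p^{\,p}\to2$ as $p\to0$.
\end{corollary}

The lower bound is Haagerup's best constant for real scalars \cite{Haa81}. So passing to operator coefficients costs at most a power of $1/p$.

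\begin{remark}
We do not know whether Theorem \ref{thm:rademacher} holds with dilation exactly $2$ and a finite constant, nor whether $\beta_p=2^{1/p-1/2}$ for $p<1$.
\end{remark}

The next theorem describes $Gx$ from both sides. For free variables it turns the norm equivalence of \cite[Theorem 2.8]{Cad19} into a pointwise one, with the explicit function $\nu(x)$ in place of operators obtained from an optimal decomposition. An earlier deterministic formula, based on real interpolation, is due to Pisier \cite{Pis11}.

\begin{theorem}\label{thm:equivalent}
Let $\xi$ be orthonormal. Assume that for some $2<q\le\infty$ and $D>0$,
\begin{equation}\label{eq:upper}
\Norm{Gx}_q\le D\max(\Norm{Rx}_q,\Norm{Cx}_q)\qquad\text{for all }x\in S(\M).
\end{equation}
Then $\nu_{\kappa t}(x)\le\kappa\,\mu_t(Gx)$ for all $x\in S(\M)$ and $t>0$, where $\kappa$ depends only on $q$ and $D$. Conversely,
\[
\mu_{2t}(Gx)\le D\,\nu_t(x)\ \text{ if }q=\infty,\qquad
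\mu_{3t}(Gx)\le4D\sum_{j\ge0}2^{j/q}\nu_{2^jt}(x)\ \text{ if }q<\infty.
\]
\end{theorem}

Free Haar unitaries satisfy \eqref{eq:upper} with $q=\infty$ and $D=2$ \cite{HaaPis93}. For them $\Norm{Gx}_E\approx\Norm{\nu(x)}_E$ in every symmetric quasi-Banach space. Rademacher variables satisfy \eqref{eq:upper} for every finite $q>2$ \cite{Lus86}. For them we get, for instance, $\Norm{Gx}_{p,\infty}\approx_p\sup_t t^{1/p}\nu_t(x)$ for all $0<p<\infty$, including $p=2$.

Finally, here is the case $p=0$.

\begin{theorem}\label{thm:L0}
Assume that $\tau$ is finite and that $\xi$ is orthonormal and satisfies the conditions of Theorem \ref{thm:criterion}. Let $(x_k)_{k\ge1}$ be any sequence in $L_0(\M)$. Then $\sum x_k\otimes\xi_k$ converges in measure if and only if one can write $x_k=y_k+z_k$ in $L_0(\M)$ so that $\sum y_ky_k^*$ and $\sum z_k^*z_k$ converge in measure.
\end{theorem}

\section{A decomposition obtained by operator scaling}\label{sec:scaling}

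\subsection{Main result}

All our lower estimates come from the following reduction to flat sequences.

\begin{theorem}\label{thm:main}
Let $x\in S(\M)$ and $0<\delta\le\frac12$. There is a decomposition $x=y+z$ in $S(\M)$ with the following property. If $\xi$ satisfies $\SB(\delta,c,K)$, then for all $t>0$ and $s=(1+\delta)Kt$,
\[
\max\big(\mu_s(Ry),\mu_s(Cz),\nu_s(x)\big)\le\frac{8}{c\sqrt\delta}\,\mu_t(Gx).
\]
\end{theorem}

We fix $x$ and $\delta$ for the whole section. After passing to a corner that contains the entries of $x$, we may assume that $\tau$ is finite.

\subsection{Working at one level}

The first lemma rescales $x$ at a level $\lambda$. Existence and uniqueness go back to \cite{HRS07}. We include a proof, which also gives the monotonicity that we need.

\begin{lemma}\label{lem:scaling}
For each $\lambda>0$ there is a unique pair $(A,B)=(A_\lambda,B_\lambda)$ of positive invertible elements of $\M$ such that
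\begin{equation}\label{eq:scaling}
A^{-1}=1+\lambda^{-2}\sum\nolimits_k x_kBx_k^*,\qquad B^{-1}=1+\lambda^{-2}\sum\nolimits_k x_k^*Ax_k .
\end{equation}
Both are nondecreasing in $\lambda$ and lie between $(1+\lambda^{-2}\Norm{x}_{RC}^2)^{-1}$ and $1$. The sequence $u=\lambda^{-1}A^{1/2}xB^{1/2}$ satisfies
\begin{equation}\label{eq:u}
\sum\nolimits_k u_ku_k^*=1-A,\qquad \sum\nolimits_k u_k^*u_k=1-B .
\end{equation}
\end{lemma}

\begin{proof}
Write $\phi(b)=\sum x_kbx_k^*$, $\psi(b)=\sum x_k^*bx_k$ and $a=(1+\lambda^{-2}\Norm{x}_{RC}^2)^{-1}$. Starting from $B^{(0)}=1$, define
\[
A^{(j)}=\big(1+\lambda^{-2}\phi(B^{(j)})\big)^{-1},\qquad B^{(j+1)}=\big(1+\lambda^{-2}\psi(A^{(j)})\big)^{-1}.
\]
Each step reverses the order, and $B^{(1)}\le B^{(0)}$. So $B^{(j)}$ decreases and $A^{(j)}$ increases. All these operators lie between $a$ and $1$, where inversion is strongly continuous, so their strong limits solve \eqref{eq:scaling}. Any positive solution lies between $a$ and $1$. Multiplying the two equations on both sides by $A^{1/2}$ and $B^{1/2}$ respectively gives \eqref{eq:u}.

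Now let $(A,B)$ be a solution at level $\lambda$ and $(A',B')$ a solution at level $\lambda'\ge\lambda$. Let $\theta$ be the largest number in $(0,1]$ such that $A'\ge\theta A$. Then
\[
(\lambda')^{-2}B'=\big((\lambda')^2+\psi(A')\big)^{-1}\le\theta^{-1}\big(\lambda^2+\psi(A)\big)^{-1}=\theta^{-1}\lambda^{-2}B .
\]
Applying $\phi$ and using $1\ge aA^{-1}$, we get
\[
(A')^{-1}\le1+\theta^{-1}(A^{-1}-1)=\theta^{-1}\big(A^{-1}-(1-\theta)\big)\le\theta^{-1}\big(1-(1-\theta)a\big)A^{-1}.
\]
If $\theta<1$, this contradicts the maximality of $\theta$. Hence $A'\ge A$, and by symmetry $B'\ge B$. The case $\lambda'=\lambda$ gives uniqueness.
\end{proof}

We measure the part of $x$ above the level $\lambda$ by
\[
N_A(\lambda)=\tau\big(\Ind_{[0,\delta)}(A_\lambda)\big),\qquad N_B(\lambda)=\tau\big(\Ind_{[0,\delta)}(B_\lambda)\big).
\]
The next lemma is the only place where the hypothesis on $\xi$ is used.

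\begin{lemma}\label{lem:count}
If $\xi$ satisfies $\SB(\delta,c,K)$, then for all $\lambda>0$,
\[
\max\big(N_A(\lambda),N_B(\lambda)\big)\le K\,d_{c\lambda/\sqrt\delta}(Gx).
\]
\end{lemma}

\begin{proof}
Let $e=\Ind_{[0,\delta)}(A_\lambda)$ and $v=eu$. By \eqref{eq:u}, we have $\Norm{v}_{RC}\le1$ and $\sum v_kv_k^*=e(1-A_\lambda)$. So $v$ is $\delta$-flat over $e$, and $\tau(e)\le Kd_c(Gv)$. Since
\[
Gv=\lambda^{-1}\,(eA_\lambda^{1/2}\otimes1)\,Gx\,(B_\lambda^{1/2}\otimes1),
\]
we have $\mu(Gv)\le\lambda^{-1}\sqrt\delta\,\mu(Gx)$. This proves the bound for $N_A$. For $N_B$, take $v=u\Ind_{[0,\delta)}(B_\lambda)$.
\end{proof}

\subsection{Proof of the theorem at all levels}

The spectral projections of the operators $A_\lambda$ need not be nested, and taking their suprema would add up their traces. The following lemma, a form of the law of inertia, lets us replace them by nested projections. It is proved in Section \ref{sec:technical}.

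\begin{lemma}\label{lem:extension}
Let $T\in\M^+$, $L>0$, and let $g$ be a projection with $\Norm{gTg}_\infty<L$. There is a projection $g'\ge g$ such that $\Norm{g'Tg'}_\infty\le L$ and $\tau(1-g')\le d_L(T)$.
\end{lemma}

\begin{proposition}\label{prop:nest}
There are nondecreasing sequences of projections $(g_m)_{m\in\mathbb Z}$ and $(h_m)_{m\in\mathbb Z}$, equal to $1$ for large $m$, such that $\Norm{g_mxh_m}_{RC}\le2^{m+1}/\delta$ and
\[
\tau(1-g_m)\le(1+\delta)N_A(2^m),\qquad \tau(1-h_m)\le(1+\delta)N_B(2^m).
\]
\end{proposition}

\begin{proof}
As $\lambda\downarrow0$, the operators $A_\lambda$ decrease strongly to some $A_0\ge0$. Let $g=\Ind_{[\delta,1]}(A_0)$. Since $\tau$ is finite, $\tau(\chi(A_\lambda))\to\tau(\chi(A_0))$ for every continuous function $\chi$ on $[0,1]$. The set $[0,\delta)$ is open in $[0,1]$, so
\[
\tau(1-g)\le\liminf_{\lambda\to0}N_A(\lambda).
\]
Hence there is $m_0$ such that $\tau(1-g)\le(1+\delta)N_A(2^m)$ for all $m\le m_0$. Set $g_m=g$ for these $m$. Write $T_m=A_{2^m}^{-1}$. From $\delta g\le A_0\le A_{2^m}$ we get
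\[
\Norm{gT_mg}_\infty=\Norm{T_m^{1/2}gT_m^{1/2}}_\infty\le1/\delta .
\]

Choose numbers $1/\delta=L_{m_0}<L_{m_0+1}<\dots<2/\delta$. Let $m>m_0$, and suppose that $g_{m-1}$ has been constructed with $\Norm{g_{m-1}T_{m-1}g_{m-1}}_\infty\le L_{m-1}$. Since $T_m\le T_{m-1}$, Lemma \ref{lem:extension} provides $g_m\ge g_{m-1}$ with
\[
\Norm{g_mT_mg_m}_\infty\le L_m,\qquad \tau(1-g_m)\le d_{L_m}(T_m)\le d_{1/\delta}(T_m)=N_A(2^m).
\]
For large $m$ we have $A_{2^m}\ge\delta$, and so $g_m=1$.

In this way $\Norm{g_mA_{2^m}^{-1/2}}_\infty^2\le2/\delta$ for every $m\in\mathbb Z$. Construct $(h_m)$ from $(B_\lambda)$ in the same manner. If $u$ is the sequence of Lemma \ref{lem:scaling} at level $2^m$, then
\[
g_mxh_m=2^m\big(g_mA_{2^m}^{-1/2}\big)\,u\,\big(B_{2^m}^{-1/2}h_m\big).
\]
The norm estimate follows because $\Norm{u}_{RC}\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
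Define
\[
y=\sum_{m\in\mathbb Z}(g_m-g_{m-1})\,x\,h_m,\qquad z=\sum_{m\in\mathbb Z}g_{m-1}\,x\,(h_m-h_{m-1}).
\]
In each series the term of index $m$ is obtained from $g_mxh_m$ by multiplying by projections. It therefore has norm at most $2^{m+1}/\delta$, and it vanishes for large $m$. So both series converge in norm, and $y,z\in S(\M)$. The two terms of index $m$ add up to $g_mxh_m-g_{m-1}xh_{m-1}$, whence $y+z=x$. Only the indices up to $m$ contribute to $g_my$ and to $zh_m$, so
\begin{equation}\label{eq:cut}
\max\big(\Norm{g_my}_{RC},\ \Norm{zh_m}_{RC},\ \Norm{g_mxh_m}_{RC}\big)\le2^{m+2}/\delta .
\end{equation}

Suppose now that $\xi$ satisfies $\SB(\delta,c,K)$, and let $t>0$. Take any $m$ with $c\,2^m/\sqrt\delta\ge\mu_t(Gx)$. By Lemma \ref{lem:count} and Proposition \ref{prop:nest}, both $1-g_m$ and $1-h_m$ have trace at most $s=(1+\delta)Kt$. By \eqref{eq:cut}, the numbers $\mu_s(Ry)$, $\mu_s(Cz)$ and $\nu_s(x)$ are at most $2^{m+2}/\delta$. The infimum of the admissible values of $2^m$ is at most $2\sqrt\delta\,\mu_t(Gx)/c$, also when $\mu_t(Gx)=0$. This proves the theorem.
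\end{proof}

\section{Small ball estimates for flat sequences}\label{sec:smallball}

\subsection{General sequences}

A flat sequence cannot be the sum of a small row and a small column. This is the content of the next lemma, proved in Section \ref{sec:technical}.

\begin{lemma}\label{lem:mass}
Let $v\in S(\M)$ with $\Norm{v}_{RC}\le1$.
\begin{enumerate}[label=\textup{\roman*.}]
\item For all projections $e,f$, one has $\Norm{v}_2^2\le\tau(e)+\tau(f)+\Norm{e^\perp vf^\perp}_2^2$.
\item If $v=y+z$ with $y_k,z_k\in L_0(\M)$, then
\[
\Norm{v}_2^2\le2\int_0^\infty\Big(\min(1,\mu_t(Ry))^2+\min(1,\mu_t(Cz))^2\Big)\,dt .
\]
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Theorem \ref{thm:main} with $\delta=\frac12$ shows that (i) implies (ii), with a decomposition that depends only on $x$. Integrating (ii) gives (iii) for every $p$. For the two remaining implications, let $v$ be $\frac12$-flat over $e$, with $s=\tau(e)>0$.

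Assume (ii), and put $c=1/(20\kappa^2)$. Suppose that $d_c(Gv)\le cs$. Then $\mu_{cs}(Gv)\le c$, and $\mu_s(Gv)=0$ by \eqref{eq:flat}. For the decomposition $v=y+z$ given by (ii), the functions $\mu(Ry)$ and $\mu(Cz)$ are at most $\kappa c$ on $[\kappa cs,\infty)$ and vanish on $[\kappa s,\infty)$. Lemma \ref{lem:mass} gives
\[
s/2\le4(\kappa c+\kappa^3c^2)s<s/4,
\]
which is absurd. So $\SB(\frac12,c,1/c)$ holds.

Assume (iii), with $\xi$ orthonormal. Since $\min(1,a)^2\le a^p$ for $a\ge0$, Lemma \ref{lem:mass} gives
\[
s/2\le4\Norm{v}_{R_p+C_p}^p\le4\beta^p\Norm{Gv}_p^p .
\]
By \eqref{eq:flat}, $d_0(Gv)\le s$ and $\Norm{Gv}_2^2\le s$. Splitting $|Gv|$ at a height $c$ and using H\"older's inequality, we get
\[
\frac{s}{8\beta^p}\le\Norm{Gv}_p^p\le c^ps+d_c(Gv)^{1-p/2}s^{p/2}.
\]
For $c^p=1/(16\beta^p)$ this yields $d_c(Gv)\ge(16\beta^p)^{-2/(2-p)}s$, which is (i).
\end{proof}

\subsection{Rademacher variables}

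We denote independent Rademacher variables by $r_k$. The following is the sharp Khintchine inequality in $L_1$, written in dual form. For matrices it is the theorem of Chuah, Liu and Mei \cite[Section 4]{CLM}. We need it in an arbitrary semifinite algebra, and we give a proof in Section \ref{sec:technical}.

\begin{lemma}\label{lem:L1}
For all $u,x\in S(\M)$,
\[
\Big|\sum\nolimits_k\tau(u_k^*x_k)\Big|\le\sqrt2\,\Norm{u}_{RC}\,\Big\|\sum\nolimits_k x_k\otimes r_k\Big\|_1 .
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:rademacher}]
Put $\delta=\e/8$ and $c=\delta/(2\sqrt2)$. Let $v$ be $\delta$-flat over $e$, with $s=\tau(e)>0$. Write $\Norm{v}_2^2=\theta s$, so that $\theta\ge1-\delta$. Lemma \ref{lem:L1} with $u=x=v$, followed by \eqref{eq:flat} and the Cauchy--Schwarz inequality, gives
\[
\frac{\theta s}{\sqrt2}\le\Norm{Gv}_1\le cs+\big(d_c(Gv)\,\theta s\big)^{1/2}.
\]
Since $c\le\theta/\sqrt2$, it follows that
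\[
\frac{d_c(Gv)}{s}\ge\frac1\theta\Big(\frac{\theta}{\sqrt2}-c\Big)^2\ge\frac\theta2-\sqrt2\,c\ge\frac12-\delta .
\]
Thus $\SB(\delta,c,K)$ holds with $K=2/(1-2\delta)$. The inequality now follows from Theorem \ref{thm:main}, because
\[
(1+\delta)K=\frac{8+\e}{4-\e}\le2+\e,\qquad \frac{8}{c\sqrt\delta}=512\,\e^{-3/2}.
\]

For the last assertion, take $\M=\mathbb C$ and $x=(1,1)$. Then $\mu_{1/2}(Gx)=0$. For $t<1$ we have $\mu_t(Ry)=\Norm{y}_2$ and $\mu_t(Cz)=\Norm{z}_2$. A dilation factor smaller than $2$ would therefore force $y=z=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:constants}]
Integrate Theorem \ref{thm:rademacher} with $\e=p$. This gives
\[
\beta_p\le1024\,p^{-3/2}(2+p)^{1/p}\le1024\exp(1/2)\,p^{-3/2}\,2^{1/p}\le1700\,p^{-3/2}\,2^{1/p}.
\]
For $\M=\mathbb C$ and $x=(1,1)$, we have $\Norm{x}_{R_p+C_p}=\sqrt2$ and $\Norm{Gx}_p=2^{1-1/p}$. This gives the lower bound.
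\end{proof}

\subsection{Variables without moments}

\begin{proposition}\label{prop:independent}
Let $\xi_k$ be independent symmetric random variables, and suppose that $\mathbb P(|\xi_k|\ge\rho)\ge\rho$ for all $k$ and some $\rho>0$. Then $\xi$ satisfies the conditions \textup{(i)} and \textup{(ii)} of Theorem \ref{thm:criterion}, with constants depending only on $\rho$.
\end{proposition}

\begin{proof}
Let $v$ be $\frac12$-flat over $e$, with $s=\tau(e)>0$. Consider the random sequences $x=(\xi_kv_k)_k$ and $w=(\Ind_{\{|\xi_k|\ge\rho\}}v_k)_k$. They satisfy $\nu(x)\ge\rho\,\nu(w)$. The random variable $\Norm{w}_2^2$ is at most $s$ and has mean at least $\rho s/2$. So the event $\Omega_0=\{\Norm{w}_2^2\ge\rho s/4\}$ has probability at least $\rho/4$.

For any projections $g,h$, either the left or the right supports of the entries of $gwh$ lie under one projection of trace at most $s$. Hence $\Norm{gwh}_2^2\le s\Norm{gwh}_{RC}^2$, and Lemma \ref{lem:mass} gives $\Norm{w}_2^2\le2t+s\,\nu_t(w)^2$. Take $t=\rho s/16$. On $\Omega_0$ we obtain $\nu_t(x)\ge\rho^{3/2}/\sqrt8$. By Theorem \ref{thm:rademacher} with $\e=1$, at each point of $\Omega_0$,
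\[
d_c\Big(\sum\nolimits_k x_k\otimes r_k\Big)>t/3,\qquad\text{where }c=\rho^{3/2}/1500 .
\]
By independence and symmetry, the expectation of the left-hand side is $d_c(Gv)$. Therefore $d_c(Gv)\ge\rho^2s/192$.
\end{proof}

\section{A deterministic equivalent}\label{sec:equivalent}

The upper estimates are obtained by cutting $x$ with projections, as in \cite{DirRic13}.

\begin{proof}[Proof of Theorem \ref{thm:equivalent}]
By \eqref{eq:upper} and H\"older's inequality, every $w\in S(\M)$ satisfies
\begin{equation}\label{eq:holder}
\Norm{Gw}_q\le D\,\Norm{w}_{RC}^{1-2/q}\,\Norm{w}_2^{2/q}.
\end{equation}

\emph{Lower estimate.} If $v$ is $\frac12$-flat over $e$ and $s=\tau(e)$, then
\[
s/2\le\Norm{Gv}_2^2\le s/4+d_{1/2}(Gv)^{1-2/q}D^2s^{2/q}.
\]
So $\SB(\frac12,\frac12,K)$ holds with $K^{1-2/q}=4D^2$, and Theorem \ref{thm:main} applies.

\emph{Upper estimate.} If $\tau(e),\tau(f)\le t$, then $x-e^\perp xf^\perp=ex+e^\perp xf$, so
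\begin{equation}\label{eq:rank}
\mu_{2t}\big(Gx-G(e^\perp xf^\perp)\big)=0 .
\end{equation}
This settles the case $q=\infty$.

Let $q<\infty$. Fix $J$ such that $x$ lies in a corner of trace at most $2^Jt$. For $0\le j\le J$, take projections $e_j,f_j$ of trace at most $2^jt$ and put $a_j=\Norm{e_j^\perp xf_j^\perp}_{RC}$. We choose $e_J,f_J$ so that $a_J=0$. Set
\[
\tilde e_j=\bigvee_{i\le j}e_i,\qquad \tilde f_j=\bigvee_{i\le j}f_i,\qquad x^{(j)}=\tilde e_j^{\perp}x\tilde f_j^{\perp}.
\]
Then $x^{(J)}=0$, and for $j<J$,
\[
x^{(j)}-x^{(j+1)}=\tilde e_{j+1}x^{(j)}+\tilde e_{j+1}^{\perp}x^{(j)}\tilde f_{j+1}.
\]
Each of the two sequences $w$ on the right satisfies $\Norm{w}_{RC}\le a_j$ and $\Norm{w}_2^2\le2^{j+2}t\,a_j^2$. By \eqref{eq:rank} and \eqref{eq:holder},
\[
\mu_{3t}(Gx)\le\mu_t(Gx^{(0)})\le t^{-1/q}\Norm{Gx^{(0)}}_q\le4D\sum_{j<J}2^{j/q}a_j .
\]
It remains to take the infimum over the projections $e_j,f_j$.
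\end{proof}

\section{Convergence in measure}\label{sec:L0}

\begin{proof}[Proof of Theorem \ref{thm:L0}]
Suppose that $\sum y_ky_k^*$ converges in measure, and let $\eta>0$. For a finite interval $I$ of integers, put $e_I=\Ind_{(\eta^2,\infty)}(\sum_{k\in I}y_ky_k^*)$. Then $\tau(e_I)\to0$ as $\min I\to\infty$. By orthonormality,
\[
\Big\|\sum\nolimits_{k\in I}e_I^\perp y_k\otimes\xi_k\Big\|_2^2\le\eta^2\tau(1).
\]
So $\sum y_k\otimes\xi_k$ is Cauchy in measure. Columns are treated in the same way, and this proves sufficiency.

Conversely, suppose that $\sum x_k\otimes\xi_k$ converges in measure. Choose $n_1<n_2<\cdots$ such that the blocks $x^{(j)}=(x_k)_{n_j<k\le n_{j+1}}$ satisfy $\mu_{2^{-j}}(Gx^{(j)})\le2^{-j}$. Choose a projection $e_j$ of trace at most $2^{-j}$ such that $e_j^\perp x^{(j)}$ has bounded entries. Decompose $e_j^\perp x^{(j)}$ by Theorem \ref{thm:criterion}(ii), discard any entries outside the block, and add $e_jx^{(j)}$ to the row part. We obtain $x^{(j)}=y^{(j)}+z^{(j)}$ with
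\[
\mu_{(\kappa+1)2^{-j}}(Ry^{(j)})\le\kappa2^{-j},\qquad \mu_{\kappa2^{-j}}(Cz^{(j)})\le\kappa2^{-j}.
\]
This defines $y_k$ and $z_k$ for $k>n_1$. For $k\le n_1$, put $y_k=x_k$ and $z_k=0$. If $I$ is a finite interval with $\min I>n_j$, then positivity and the subadditivity of singular numbers give
\[
\mu_{(\kappa+1)2^{1-j}}\Big(\sum\nolimits_{k\in I}y_ky_k^*\Big)\le\kappa^2\sum_{i\ge j}4^{-i}.
\]
So $\sum y_ky_k^*$ is Cauchy in measure. The same argument applies to $\sum z_k^*z_k$.
\end{proof}

\section{Technical lemmas}\label{sec:technical}

\subsection{Extending a projection}

\begin{proof}[Proof of Lemma \ref{lem:extension}]
Let $Q=T-L$. The operator $gQg$ is negative and invertible in $g\M g$. Let $P\le0$ be its inverse there, with $P=0$ if $g=0$. Then $gQP=g$ and $PQP=P$. The Schur complement $H=Q-QPQ$ is self-adjoint and satisfies $gH=0$. So $f=\Ind_{(0,\infty)}(H)$ is orthogonal to $g$, and $g'=1-f\ge g$. Since $Q\le H$, we have $g'Qg'\le g'Hg'\le0$. This means that $\Norm{g'Tg'}_\infty\le L$.

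It remains to bound $\tau(f)$. Put $W=1-PQ$, so that $W^*QW=H$, and let $e=\Ind_{(0,\infty)}(Q)$. If $\zeta$ is a nonzero vector in the range of $f$, then
\[
\langle QW\zeta,W\zeta\rangle=\langle H\zeta,\zeta\rangle>0,
\]
and therefore $eW\zeta\ne0$. Thus the right support of $eWf$ is $f$, while its left support lies under $e$. The two supports have the same trace, so $\tau(f)\le\tau(e)=d_L(T)$.
\end{proof}

\subsection{Rows and columns}

\begin{proof}[Proof of Lemma \ref{lem:mass}]
i. We have $\Norm{v}_2^2=\Norm{ev}_2^2+\Norm{e^\perp vf}_2^2+\Norm{e^\perp vf^\perp}_2^2$. The first term is at most $\tau(e)$ because $\sum v_kv_k^*\le1$. The second is at most $\tau(f)$ because $\sum v_k^*v_k\le1$.

ii. Take $e=\Ind_{(1,\infty)}(\sum y_ky_k^*)$ and $f=\Ind_{(1,\infty)}(\sum z_k^*z_k)$ in i. This gives
\[
\Norm{v}_2^2\le\tau(e)+\tau(f)+2\Norm{e^\perp y}_2^2+2\Norm{zf^\perp}_2^2 .
\]
Now $\tau(e)+\Norm{e^\perp y}_2^2=\int_0^\infty\min(1,\mu_t(Ry))^2\,dt$, and the same identity holds for $f$ and $Cz$.
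\end{proof}

\subsection{The sharp inequality in $L_1$}

As in \cite{CLM}, the main point is to apply the Poincar\'e inequality for even functions, in the manner of Lata{\l}a and Oleszkiewicz \cite{LatOle94}, to the operator absolute value. We use a Hilbert space projection in place of a finite-dimensional argument.

\begin{proof}[Proof of Lemma \ref{lem:L1}]
We may assume that $\tau$ is finite and that the sequences have length $n$. For a function $F$ from $\{-1,1\}^n$ to the unit ball of $\M$, write $\widehat F=(\E[r_kF])_{k\le n}$. Then
\[
\sum\nolimits_k\tau(\widehat F_k^{\,*}x_k)=\E\,\tau\Big(F^*\sum\nolimits_k r_kx_k\Big).
\]
So it suffices to show that every $u$ with $\Norm{u}_{RC}<1/\sqrt2$ is of the form $\widehat F$.

The sequences $\widehat F$ form a weakly compact convex subset of $L_2(\M)^n$. Let $\widehat F$ be its nearest point to $u$, and put $w=u-\widehat F$ and $W=\sum r_kw_k$. By the characterisation of the nearest point, $F$ maximises $\operatorname{Re}\E\,\tau(F^*W)$. Hence $\operatorname{Re}\tau(F^*W)=\Norm{W}_1$ at every point of the cube. If $W=V|W|$ is the polar decomposition, then
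\[
\Norm{(F-V)|W|^{1/2}}_2^2\le2\Norm{W}_1-2\operatorname{Re}\tau(F^*W)=0 .
\]
So $WF^*=WV^*=|W^*|$. The same argument for the adjoints gives $F^*W=|W|$. Taking expectations,
\[
0\le\E|W|=\sum\nolimits_k\widehat F_k^{\,*}w_k=\sum\nolimits_k u_k^*w_k-\sum\nolimits_k w_k^*w_k\le\sum\nolimits_k u_k^*w_k .
\]
Thus $\Norm{\E|W|}_2\le\Norm{Cu}_\infty\Norm{w}_2$, and likewise $\Norm{\E|W^*|}_2\le\Norm{Ru}_\infty\Norm{w}_2$. Let $H=|W^*|\oplus|W|$, which is the absolute value of $\left(\begin{smallmatrix}0&W\\W^*&0\end{smallmatrix}\right)$. We have shown that
\begin{equation}\label{eq:mean}
\Norm{\E H}_2^2\le2\Norm{u}_{RC}^2\Norm{w}_2^2 .
\end{equation}

For self-adjoint $a,b$, one has $\tau(|a||b|)-\tau(ab)=2\tau(a_+b_-+a_-b_+)\ge0$, and hence $\Norm{\,|a|-|b|\,}_2\le\Norm{a-b}_2$. Let $\partial_kH$ be half the difference between $H$ and its value after the $k$-th sign is changed. Then $\Norm{\partial_kH}_2^2\le2\Norm{w_k}_2^2$. The function $H$ is even, so its Walsh expansion has no term of degree one. Therefore
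\[
2\Norm{w}_2^2-\Norm{\E H}_2^2=\E\Norm{H-\E H}_2^2\le\frac12\sum\nolimits_k\E\Norm{\partial_kH}_2^2\le\Norm{w}_2^2 .
\]
Together with \eqref{eq:mean}, this gives $\Norm{w}_2^2\le2\Norm{u}_{RC}^2\Norm{w}_2^2$. Since $2\Norm{u}_{RC}^2<1$, we conclude that $w=0$.
\end{proof}

\end{document}
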